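# Modular Drinfeld Hecke algebras: classification beyond the symmetric group and in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krawzik and Shepler listed the Drinfeld Hecke algebras of the permutation representation of $S_n$ in characteristic $p\ne2$. We classify Drinfeld Hecke algebras, both as parameters and up to equivalence, for a much larger class of finite linear groups. It contains all groups without transvections, all permutation groups when $p\neq 2$, and all completely reducible groups when $p\ge7$. For $S_n$ with $p\ne2$, the $n(n+1)/2$ known parameters reduce to a single invariant. We also settle the excluded case of $S_n$ in characteristic $2$, where four families occur.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, let $V$ be a finite-dimensional $k$-space, and let $G\le GL(V)$ be finite. Given linear maps $\lambda:kG\otimes V\to kG$ and $\kappa:\Lambda^2V\to kG$, let $H_{\lambda,\kappa}$ be the algebra generated by $V$ and $kG$ with relations
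$$gv-{}^gv\,g=\lambda(g,v),\qquad uv-vu=\kappa(u,v).$$
Filter it with $V$ in degree $1$ and $G$ in degree $0$. It is a *Drinfeld Hecke algebra*, or is *PBW*, if its associated graded algebra is $S(V)\#G$. An *equivalence* of such algebras is a filtered isomorphism inducing the identity on $S(V)\#G$.

### Previous results

Over $\mathbb C$, the algebras with $\lambda=0$ are described in [D, EG, RS]. Shepler and Witherspoon [SW] gave necessary and sufficient PBW conditions on $(\lambda,\kappa)$ over any field. If $p\nmid|G|$, every Drinfeld Hecke algebra is isomorphic to one with $\lambda=0$ [RS, SW, KS]. This can fail when $p$ divides $|G|$ [SW].

In the modular case, Krawzik and Shepler [KS] solved the PBW conditions for $S_n$ acting on $k^n$ with $p\ne2$. For $n\ge3$ they found a family with $n(n+1)/2$ parameters, but did not determine which members are isomorphic. In characteristic $2$ they treated only $n=2$. Lawson and Shepler [LS] later determined the first-order graded deformations for cyclic groups with $p\ne2$. I know of no earlier classification covering the modular cases below.

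### Notation

For $x\in G$, let $Z(x)$ be its centralizer and let $N_x=(x-1)V^*$, the annihilator of $V^x$. Call $x$ a *reflection* if $\dim N_x=1$ and a *bireflection* if $\dim N_x=2$. A *transvection* is a unipotent reflection.

We work in the tensor product algebra $\Lambda V^*\otimes kG$, on which $G$ acts diagonally, by conjugation on $kG$. Its elements $\omega=\sum_x\omega_x\otimes x$ are viewed as alternating $kG$-valued forms. For example, $\gamma^2(u,v)=[\gamma(u),\gamma(v)]$ when $\gamma$ has degree one. Put
$$C^j=\{\omega\in\Lambda^jV^*\otimes kG:\ N_x\wedge\omega_x=0\text{ for all }x\}.$$
With $s$ running over reflections and $x$ over bireflections,
$$C^1=V^*\oplus R,\quad R=\bigoplus_sN_s\otimes s,\qquad
C^2=\Lambda^2V^*\oplus\bigoplus_s(N_s\wedge V^*)\otimes s\oplus\bigoplus_x\Lambda^2N_x\otimes x.\tag{1}$$

### New results

Our general classification assumes
$$H^0(Z(s),N_s)=H^1(Z(s),N_s)=0\quad\text{for every transvection }s\in G.\tag{T}$$

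**Theorem A.** *Condition (T) holds in each of the following cases.*

1. *$G$ contains no transvection.*
2. *$G$ contains a scalar other than $1$.*
3. *$p$ is odd and $G$ has no nontrivial normal $p$-subgroup. If $p=5$, assume also that $G$ has no subnormal subgroup $SL_3(5)$. If $p=3$, assume that it has no subnormal subgroup $SL_3(3^f)$ or $SU_3(3^f)$.*

Case 3 includes every completely reducible group when $p\ge7$. It also includes every faithful representation of $S_n$, $n\ge4$, in odd characteristic.

For a cocycle $\xi\in Z^1(G,V^*)$, put
$$\mathcal K(\xi)=\{\kappa\in(C^2)^G:\ \xi_x\wedge\kappa_x=0\text{ for all }x\in G\}.$$
Let $A(\xi,\kappa)$ be the algebra with relations
$$gvg^{-1}={}^gv+\xi_g({}^gv),\qquad [u,v]=\kappa(u,v).$$

**Theorem B.** *Assume (T), with $k$ arbitrary.*

1. *The algebras $A(\xi,\kappa)$ with $\kappa\in\mathcal K(\xi)$ are PBW, and every Drinfeld Hecke algebra is equivalent to one of them.*
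2. *Two of them, $A(\xi,\kappa)$ and $A(\xi',\kappa')$, are equivalent if and only if $[\xi]=[\xi']$ in $H^1(G,V^*)$ and $\kappa=\kappa'$.*
3. *$A(\xi,\kappa)$ is isomorphic as a filtered algebra to one with $\lambda=0$ if and only if $[\xi]=0$.*
4. *With $s$ running over the conjugacy classes of transvections,*
$$\mathcal K(\xi)\cong(\Lambda^2V^*)^G\oplus\bigoplus_s\{\omega\in(N_s\wedge V^*)^{Z(s)}:\xi_s\wedge\omega=0\}\oplus k^{r(\xi)}.$$
*Here $r(\xi)$ counts the classes of bireflections $x$ such that $Z(x)$ acts trivially on $\Lambda^2N_x$ and the affine map $f\mapsto{}^xf+\xi_x$ has a fixed point in $V^*$.*

Formula (5) below lists all PBW parameters, without repetition. Corollary 4 makes the theorem explicit for permutation groups. For the algebras of [KS] it gives the following.

**Corollary C.** *Let $S_n$ permute a basis $v_1,\dots,v_n$, with $n\ge3$ and $p\ne2$. Every Drinfeld Hecke algebra is equivalent to exactly one of the algebras $A_t$, $t\in k$, defined by*
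$$\lambda=0,\qquad[v_i,v_j]=t\sum_{m\ne i,j}\big((i\,j\,m)-(i\,m\,j)\big).$$
*If every element of $k$ is a square, there are exactly two filtered isomorphism classes.*

Thus the deformation of the group action in [KS] can always be removed, even when $p\le n$. This is false in characteristic $2$, where (T) fails.

Let $p=2$ and $s_r=(r\ \,r{+}1)$. For scalars $a,b,d,t_0,\dots,t_4$, define $H(a,b,d;t_0,\dots,t_4)$ by
$$s_rv_i-v_{s_r(i)}s_r=a\,\mathbf 1_{i\in\{r,r+1\}}+s_r\Big(b+d\sum_{m\ne i}(i\,m)\Big),$$
$$[v_i,v_j]=t_0+t_1(i\,j)+t_2\sum_m\big((i\,m)+(j\,m)\big)+t_3\sum_m\big((i\,j\,m)+(i\,m\,j)\big)+t_4\sum_{l\ne m}(i\,l)(j\,m).$$
In the second line $i\ne j$, and $l,m\notin\{i,j\}$.

**Theorem D.** *Let $p=2$ and $n\ge4$. Every Drinfeld Hecke algebra for $S_n$ acting on $k^n$ is equivalent to some $H(a,b,d;t_0,\dots,t_4)$. This algebra is PBW exactly in the following four cases.*

| Family | $a,b,d$ | Condition on the $t_i$ |
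|---|---|---|
| 0 | $a=b=d=0$ | none |
| I | $a\ne0,\ b=d=0$ | $t_1=t_2=t_4=0$ |
| II | $b\ne0,\ a=d=0$ | $t_1=0$ |
| III | $d\ne0,\ a=b=0$ | $t_1=t_2=0$ |

*Two of these algebras are equivalent if and only if their parameters differ by a substitution*
$$t_2\mapsto t_2+b\tau,\qquad t_3\mapsto t_3+\tau^2+(a+d)\tau\qquad(\tau\in k).$$
*No member of I, II or III is isomorphic as a filtered algebra to one with $\lambda=0$.*

*For $n=3$ the same statements hold after setting $d=t_4=0$ and replacing the condition in family I by $t_1=t_2$.*

Family I contains the degenerate affine Hecke algebra. A primitive permutation group containing a transposition is the full symmetric group. Hence Theorems B and D cover **every primitive permutation group of degree at least three over every field**. We do not treat groups that fail (T), apart from those in Theorem D.

## 2. PBW conditions and changes of generators

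In this section $G$ and $k$ are arbitrary. We use the following result.

**PBW criterion** [SW, Theorem 3.1]. *Write $\lambda=\sum_h\lambda_hh$. In any characteristic, $H_{\lambda,\kappa}$ is PBW if and only if the following hold for all $g,h\in G$ and $u,v,w\in V$:*

- (i) $\lambda(gh,v)=\lambda(g,{}^hv)h+g\lambda(h,v)$;
- (ii) $\kappa({}^gu,{}^gv)g-g\kappa(u,v)=\lambda(\lambda(g,v),u)-\lambda(\lambda(g,u),v)$;
- (iii) $\lambda_h(g,v)({}^hu-{}^gu)=\lambda_h(g,u)({}^hv-{}^gv)$;
- (iv) $\sum_{\rm cyc}\kappa_g(u,v)({}^gw-w)=0$;
- (v) $\sum_{\rm cyc}\lambda(\kappa(u,v),w)=0$.

We rewrite these conditions in a form suggested by Positselski's curved Koszul duality [P]. Define $c_g\in V^*\otimes kG$ by
$$\lambda(g,v)=c_g({}^gv)\,g,$$
and write $H(c,\kappa)=H_{\lambda,\kappa}$. For dual bases $v_i$ of $V$ and $e_i$ of $V^*$, define
$$\delta(\omega\otimes x)=-\sum_i(e_i\wedge\omega)\otimes\lambda(x,v_i).$$
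For $\gamma$ of degree one this reads $(\delta\gamma)(u,v)=\lambda(\gamma(u),v)-\lambda(\gamma(v),u)$.

We have $\sum_i e_i\otimes c_x({}^xv_i)=\sum_i{}^{x^{-1}}e_i\otimes c_x(v_i)$, and ${}^{x^{-1}}e_i-e_i\in N_x$. Therefore
$$\delta(\omega\otimes x)=-c_x\cdot(\omega\otimes x)\qquad\text{whenever }\omega\otimes x\in C^j.\tag{2}$$

**Lemma 1.** *$H(c,\kappa)$ is PBW if and only if*

- (P1) $c\in Z^1(G,C^1)$ *and* $\kappa\in C^2$;
- (P2) ${}^g\kappa-\kappa=\delta c_g+c_g^2$ *for all* $g$;
- (P3) $\delta\kappa=0$.

*Proof.* Condition (i) says that $c_{gh}=c_g+{}^gc_h$. Put $h=xg$ in (iii) and apply an arbitrary $f\in V^*$. As $f\circ(x-1)$ ranges over $N_x$, condition (iii) says that $c_g\in C^1$. In the same way, (iv) says that $\kappa\in C^2$. Condition (v) is (P3).

Now assume (i), and put $\bar u={}^gu$ and $\bar v={}^gv$. Then
$$\lambda(\lambda(g,v),u)\,g^{-1}=\lambda(c_g(\bar v),\bar u)+c_g(\bar v)c_g(\bar u).$$
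So (ii), multiplied on the right by $g^{-1}$, becomes
$$(\kappa-{}^g\kappa)(\bar u,\bar v)=-(\delta c_g+c_g^2)(\bar u,\bar v).$$
This is (P2). ∎

The substitution in the next lemma is used in [RS, SW, KS] in the nonmodular case.

**Lemma 2.** *Let $H=H(c,\kappa)$ be PBW. The Drinfeld Hecke algebras equivalent to $H$ are exactly the $H(c',\kappa')$ with*
$$c'_g=c_g+{}^g\gamma-\gamma,\qquad\kappa'=\kappa+\delta\gamma+\gamma^2,\qquad\gamma\in C^1,$$
*where $\delta$ is computed from $c$.*

*Proof.* For any $\gamma\in V^*\otimes kG$, put $v'=v+\gamma(v)\in H$. The defining relations give $[x,v]=({}^xv-v)x+\lambda(x,v)$ and
$$g\,({}^{g^{-1}}v)'\,g^{-1}=v'+(c_g+{}^g\gamma-\gamma)(v),\tag{3}$$
$$[u',v']=(\kappa+\delta\gamma+\gamma^2)(u,v)+\sum_x\big(\gamma_x(u)({}^xv-v)-\gamma_x(v)({}^xu-u)\big)x.\tag{4}$$
The last sum vanishes exactly when $\gamma\in C^1$.

In that case $v\mapsto v'$, $g\mapsto g$ defines a filtered homomorphism $H(c',\kappa')\to H$. It takes the spanning set of ordered monomials to a basis of $H$ with the same leading terms. Thus $H(c',\kappa')$ is PBW and the map is an equivalence.

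Conversely, an equivalence $H(c',\kappa')\to H$ fixes $kG$ and sends $v$ to $v+\gamma(v)$ for some $\gamma$. Equations (3) and (4) then force $\gamma\in C^1$ and the stated formulas. ∎

The next lemma allows arbitrary filtered isomorphisms.

**Lemma 3.** *A PBW algebra $H(c,\kappa)$ is isomorphic as a filtered algebra to some $H(0,\kappa')$ if and only if $[c]=0$ in $H^1(G,C^1)$.*

*Proof.* Sufficiency follows from Lemma 2.

For necessity, note that $H(0,\kappa')$ has a $\mathbb Z/2$-grading with $G$ even and $V$ odd. The filtered piece $F_1$ is a graded subspace whose even part is $F_0$. Transport this grading to $H(c,\kappa)$. The odd component of $v\in V$ has the form $v'=v+\gamma(v)$, with $\gamma:V\to kG$ linear.

The element $g({}^{g^{-1}}v)'g^{-1}-v'$ is odd, and it lies in $F_0$ by (3). It is therefore zero, so $c_g=\gamma-{}^g\gamma$. The element $[u',v']$ is even, and it lies in $F_1$ by (4). It therefore lies in $F_0$, so $\gamma\in C^1$. ∎

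## 3. Proof of Theorem A

Call a module $M$ over a finite group $Z$ *negligible* if $H^0(Z,M)=H^1(Z,M)=0$. We use two standard facts.

- (a) If a central element of $Z$ acts on $M$ by a scalar other than $1$, then $M$ is negligible.
- (b) If $M$ is negligible for a normal subgroup of $Z$, then it is negligible for $Z$, by inflation–restriction.

Case 1 is vacuous, and case 2 follows from (a).

For case 3 we use the theorem of Dickson, Wagner and Zalesskii–Serezhkin ([W, ZS]; see [E, Theorem 1.4]). *Over an algebraically closed field of odd characteristic $p$, a finite irreducible subgroup of $GL_m$, $m\ge2$, generated by transvections is conjugate to $SL_m(q)$, $Sp_m(q)$ or $SU_m(q)$ with $q=p^f$, or, when $p=3$, to $SL_2(5)<SL_2(9)$.* Here $SU_m(q)\le GL_m(q^2)$.

**Reduction to classical groups.** We may extend scalars and assume that $k$ is algebraically closed. Let $T\trianglelefteq G$ be generated by all transvections of $G$, and let $V_1,V_2,\dots$ be the factors of a $T$-composition series of $V$. The kernel of $T$ on $\bigoplus V_i$ lies in $O_p(T)\le O_p(G)=1$.

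For a transvection $s$, the ranks of $s-1$ on the $V_i$ sum to at most one. So $s$ is a transvection on exactly one $V_i$ and is trivial on the others. It follows that $T=\prod T_i$, where $T_i$ acts trivially on $V_j$ for $j\ne i$, and is either trivial or an irreducible subgroup of $GL(V_i)$ generated by transvections.

Fix a transvection $s$, say $s\in T_1$, and put $Z=Z_{T_1}(s)$. Since $Z\trianglelefteq Z_T(s)\trianglelefteq Z(s)$, it suffices by (b) to show that $N_s$ is negligible for $Z$.

The character $\chi$ of $Z$ on $N_s$ is inverse to its character on the line $(s-1)V$, because $Z$ fixes the tensor $s-1\in(s-1)V\otimes N_s$. This line maps isomorphically onto $(s-1)V_1$. So we may replace $(G,V)$ by $(T_1,V_1)$. Put $m=\dim V_1$. If $m=2$, then $-1\in T_1$ and (a) applies. Assume from now on that $m\ge3$.

**The centralizer.** Let $\mathbb F$ be $\mathbb F_{q^2}$ in the unitary case and $\mathbb F_q$ otherwise. Choose a basis $w_1,\dots,w_m$ of $\mathbb F^m$ in which $s-1$ is a multiple of the matrix unit $E_{1m}$, and put $W=\langle w_2,\dots,w_{m-1}\rangle_{\mathbb F}$. In the symplectic and unitary cases, take $w_1,w_m$ to be a hyperbolic pair orthogonal to $W$.

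The group $Q=\ker\chi$ consists of the elements of $T_1$ of block form
$$\begin{pmatrix}1&\beta&*\\0&B&w\\0&0&1\end{pmatrix}.$$
Thus $Q=U\rtimes L$, where $U$ is defined by $B=1$ and $L$ is $SL(W)$, $Sp(W)$ or $SU(W)$. Let $U_0\le U$ be defined by $\beta=w=0$. Then $U/U_0$ is $W\oplus W^*$ in the linear case and $W$ in the other cases.

The element $z=\operatorname{diag}(-1,1_W,-1)$ lies in $Z$ and has $\chi(z)=-1$. Hence $H^0(Z,N_s)=0$.

The index $[Z:Q]$ is prime to $p$. Restriction therefore embeds $H^1(Z,N_s)$ in the space of homomorphisms $\phi:Q\to(k,+)$ satisfying
$$\phi(hgh^{-1})=\chi(h)\phi(g)\qquad(h\in Z,\ g\in Q).$$
Since $z$ centralizes $L$ and $U_0$, every such $\phi$ vanishes on both. It remains to show that $\phi$ vanishes on $U/U_0$.

**The case $m\ge4$.** Here $W$ and $W^*$ are nontrivial irreducible $\mathbb FL$-modules. Each is therefore additively generated by the elements $Bw-w$ with $B\in L$. As $\phi$ is $L$-invariant, $\phi=0$.

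**The case $m=3$.** Put $\nu=1$ for $SL_3(q)$ and $\nu=-1$ for $SU_3(q)$. Since $T_1$ is subnormal in the original group, the hypothesis gives $p\ge5$ and $(q,\nu)\ne(5,1)$.

For $y^{q-\nu}=1$, the element $h=\operatorname{diag}(y,y^{-2},y)$ lies in $Z$ and has $\chi(h)=y^{-1}$. It scales the coordinates of $U/U_0$ by $y^{\pm3}$. The powers of Frobenius form a $k$-basis of the additive maps $\mathbb F\to k$. So $\phi\ne0$ would force $3p^i\equiv\pm1\pmod{q-\nu}$ for some $i$.

Since $p^f\equiv\pm1$, this gives $3\equiv\pm p^j\pmod{q-\nu}$ for some $0\le j<f$. That is impossible, because
$$0<|p^j\pm3|\le q/p+3<q-\nu.$$
Hence $\phi=0$, and Theorem A is proved. ∎

## 4. Proof of Theorem B, and permutation groups

Let $s$ be a reflection that is not a transvection. It is central in $Z(s)$ and acts on $N_s$ by $\det(s)^{-1}\ne1$, so $N_s$ is negligible for $Z(s)$. Together with (T) and Shapiro's lemma, this gives
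$$H^i(G,R)=\bigoplus_{\text{classes of reflections }s}H^i(Z(s),N_s)=0\qquad(i=0,1).$$
Consequently every $c\in Z^1(G,C^1)$ has a unique expression $c_g=\xi_g\otimes1+{}^g\gamma-\gamma$ with $\xi\in Z^1(G,V^*)$ and $\gamma\in R$. By Lemma 2, every Drinfeld Hecke algebra is equivalent to one with $c=\xi\otimes1$, that is, to some $A(\xi,\kappa)$.

For $c=\xi\otimes1$ we have $c_g^2=0$. Also $\delta c_g=0$, by (2) and $c_1=0$. So (P2) says that $\kappa$ is invariant. By (2),
$$\delta\kappa=-\sum_x(\xi_x\wedge\kappa_x)\otimes x.$$
Thus $A(\xi,\kappa)$ is PBW exactly when $\kappa\in\mathcal K(\xi)$. This proves part 1.

By Lemma 2, it also shows that the PBW parameters are exactly
$$c_g=\xi_g\otimes1+{}^g\gamma-\gamma,\qquad\kappa=\kappa^0+\gamma^2-\sum_s(\xi_s\wedge\gamma_s)\otimes s,\tag{5}$$
for uniquely determined $\xi\in Z^1(G,V^*)$, $\gamma\in R$ and $\kappa^0\in\mathcal K(\xi)$.

Suppose $\gamma\in C^1$ gives an equivalence between $A(\xi,\kappa)$ and $A(\xi',\kappa')$. Its $R$-component is invariant, hence zero. An element $\gamma\in V^*\otimes1$ changes $\xi$ by its coboundary and has $\delta\gamma=\gamma^2=0$. This proves part 2. Part 3 follows from Lemma 3, since $V^*$ is a direct summand of $C^1$.

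For part 4, an invariant $\kappa$ amounts to a choice of $Z(x)$-invariant component $\kappa_x$ for one $x$ in each conjugacy class. The condition $\xi_x\wedge\kappa_x=0$ may be checked on these representatives, since $\xi_{gxg^{-1}}\equiv{}^g\xi_x$ modulo $N_{gxg^{-1}}$. Now use (1). A reflection $s$ that is not a transvection acts on $N_s\wedge V^*$ by a scalar other than $1$, so it contributes nothing. For a bireflection $x$ with $\kappa_x\ne0$, the condition means that $\xi_x\in N_x=(x-1)V^*$. This is the fixed point condition. ∎

**Corollary 4.** *Let $G\le S_n$ act on $k^n$. Assume that $p\ne2$ or that $G$ contains no transposition. The equivalence classes of Drinfeld Hecke algebras correspond bijectively to the following data.*

1. *Homomorphisms $\psi_i:G_i\to(k,+)$ on the point stabilizers, with $\psi_{g(i)}(gxg^{-1})=\psi_i(x)$.*
2. *One scalar for each orbit of pairs $\{i,j\}$. If $p\ne2$, only pairs interchanged by no element of $G$ count.*
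3. *One scalar for each conjugacy class of $3$-cycles or double transpositions $x\in G$ such that $\psi_i(x)=0$ at every fixed point $i$ of $x$. If $p\ne2$, the element $x=(i\,j)(l\,m)$ counts only when $Z(x)$ induces a subgroup of $\langle(i\,l\,j\,m)\rangle$ on its support.*

*Proof.* The reflections in $G$ are its transpositions, so $G$ has no transvections and Theorem B applies. Shapiro's lemma identifies $H^1(G,V^*)$ with the families in item 1, through $\psi_i(x)=\xi_x(v_i)$. Item 2 describes $(\Lambda^2V^*)^G$.

The bireflections are the $3$-cycles and double transpositions. For a $3$-cycle $x$, the centralizer acts on $N_x$ through $\langle x\rangle$, with determinant $1$. For $x=(i\,j)(l\,m)$, it acts on $\langle e_i-e_j,e_l-e_m\rangle$ through the dihedral group of order $8$. When $p\neq2$, the determinant on this dihedral group has kernel $\langle(i\,l\,j\,m)\rangle$.

Finally, $\xi_x\in N_x$ means that $\xi_x$ kills the sum of the $v_j$ over each cycle of $x$. On a cycle of length $\ell$ through $i$, its value is $\xi_{x^\ell}(v_i)=\psi_i(x^\ell)$. For our bireflections, $x^\ell=1$ whenever $\ell>1$. So only the fixed points impose conditions. ∎

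For example, for the alternating group of degree $4$ in characteristic $3$, the equivalence classes form the union of a line and a plane, $\{(\psi,t,t')\in k^3:\psi t=\psi t'=0\}$.

*Proof of Corollary C.* We have $\operatorname{Hom}(S_{n-1},k)=0$. Every pair is interchanged, and no double transposition counts. The single class of $3$-cycles gives the parameter $t$.

Rescaling $V$ multiplies $t$ by an arbitrary nonzero square. Suppose $A_t\cong A_0$ as filtered algebras. Since $A_0=S(V)\#G$ is graded, we may compose with the inverse of the induced graded automorphism and obtain an equivalence. Hence $t=0$. ∎

**Comparison with [KS].** For $S_n$, formula (5) has $(n-1)+\binom n2+1=n(n+1)/2$ parameters, which recovers their count. In their notation, the algebra with parameters $(a_{ij},b_k,c)$ has $\gamma(v_i)=\sum_{j\neq i}a_{ij}(i\,j)$. Then
$$\gamma^2(v_i,v_j)=\sum_{m\neq i,j}a_{ijm}\big((i\,j\,m)-(i\,m\,j)\big),\qquad a_{ijm}=a_{ij}a_{jm}+a_{jm}a_{mi}+a_{mi}a_{ij}.$$
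The last term of (5) vanishes because $\xi$ is a coboundary. The complete invariant of their algebra is therefore $t=c-a_{123}$.

## 5. Proof of Theorem D

Let $p=2$, $G=S_n$ and $n\ge3$. We omit wedge signs and multiply permutations from right to left. The subalgebra $\Lambda V^*$ is now central in $\Lambda V^*\otimes kG$.

### Step 1. Bases and invariants

Put
$$\theta_{ij}=(e_i+e_j)\otimes(i\,j),\qquad E=\sum_ie_i,\qquad\Theta=\sum_{i<j}\theta_{ij},$$
$$\omega_{ijm}=e_ie_j+e_je_m+e_me_i,\qquad P_{ijm}=\omega_{ijm}\otimes\big((i\,j\,m)+(i\,m\,j)\big).$$
Then $\theta_{ij}^2=0$, the $\theta$'s with disjoint indices commute, and
$$\theta_{ij}\theta_{jm}+\theta_{jm}\theta_{ij}=P_{ijm}.\tag{6}$$

The $e_i$ and $\theta_{ij}$ form a basis of $C^1$ permuted by $G$. So $(C^1)^G=\langle E,\Theta\rangle$.

By (1), $C^2$ also has a basis permuted by $G$. Its orbits consist of the elements of the five forms
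$$e_ie_j,\qquad e_ie_j\otimes(i\,j),\qquad e_m\theta_{ij},\qquad\omega_{ijm}\otimes(i\,j\,m),\qquad\theta_{ij}\theta_{lm},$$
with distinct indices. Let $\Omega_0,\dots,\Omega_4$ be the orbit sums, omitting $\Omega_4$ if $n=3$. They form a basis of $(C^2)^G$. The value of $\sum t_r\Omega_r$ at $(v_i,v_j)$ is the commutator displayed before Theorem D. Moreover,
$$E\Theta=\Omega_2,\qquad\Theta^2=\Omega_3,\qquad\theta_{ij}\Theta=\Theta\theta_{ij}.\tag{7}$$
The first identity uses $(e_i+e_j)^2=0$, and the other two follow from (6).

### Step 2. Normal forms for the cocycle

Let $\varepsilon:S_n\to\mathbb F_2\subset k$ be the parity homomorphism, and put
$$I_g=\sum_{i<j,\ g^{-1}(i)>g^{-1}(j)}\theta_{ij}.$$
This is a cocycle with values in $C^1$, because $I_g={}^g\rho-\rho$ for $\rho=\sum_{i<j}e_j\otimes(i\,j)\in V^*\otimes kG$. Consider the cocycles
$$c_g=aI_g+\varepsilon(g)(bE+d\Theta).\tag{8}$$
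At $g=s_r$ they give the first relation of $H(a,b,d;t_0,\dots,t_4)$.

Shapiro's lemma gives
$$H^1(G,C^1)\cong\operatorname{Hom}(S_{n-1},k)\oplus\operatorname{Hom}(S_2\times S_{n-2},k).$$
The isomorphism takes the coefficients of $e_n$ and $\theta_{12}$ in $c_g$, for $g$ in their respective stabilizers. For (8), the coefficient of $e_n$ at $g=(1\,2)$ is $b$. The coefficient of $\theta_{12}$ is $a+d$ at $g=(1\,2)$ and is $d$ at $g=(3\,4)$.

So (8) represents each class exactly once, provided we take $d=0$ when $n=3$. By Lemma 2, we may assume that $c$ has the form (8).

For $i<j$ we have $I_{(ij)}=\theta_{ij}+\sum_{i<m<j}(\theta_{im}+\theta_{mj})$. By (2) and (7),
$$I_{(ij)}\theta_{ij}=\sum_{i<m<j}P_{imj},\qquad\delta\Theta=b\,\Omega_2+(a+d)\Omega_3.\tag{9}$$

### Step 3. Condition (P2)

Put $o_g=\delta c_g+c_g^2$. Since $c_{(12)}=a\theta_{12}+bE+d\Theta$, equations (2), (7) and (9) give
$$o_{(12)}=b\,(aE\theta_{12}+d\,\Omega_2)+ad\,(\Theta\theta_{12}+\Omega_3).$$
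A basis element of $C^2$ fixed by $g$ has coefficient zero in ${}^g\kappa-\kappa$. Apply this with $g=(1\,2)$ to $e_3\theta_{12}$ and, if $n\ge4$, to $\theta_{12}\theta_{34}$. We obtain
$$b(a+d)=0,\qquad ad=0.$$
Thus at most one of $a,b,d$ is nonzero.

Conversely, we show that $o_g=0$ for all $g$ in each remaining case. This is clear for $c=b\varepsilon E$. For $c=d\varepsilon\Theta$, we have $o_g=d^2(\varepsilon(g)+\varepsilon(g)^2)\Omega_3=0$.

For $c=aI$, let $\eta_{ij}\in\{0,1\}$ be the coefficient of $\theta_{ij}$ in $I_g$. By (6) and (9),
$$o_g=a^2\sum_{i<m<j}\big(\eta_{ij}+\eta_{im}\eta_{mj}+\eta_{ij}(\eta_{im}+\eta_{mj})\big)P_{imj}.$$
If $\eta_{im}\ne\eta_{mj}$, the bracket equals $2\eta_{ij}=0$. If $\eta_{im}=\eta_{mj}$, transitivity of the order shows that $\eta_{ij}$ has the same value, and the bracket again vanishes.

So (P2) holds exactly when at most one of $a,b,d$ is nonzero and $\kappa$ is invariant, that is, $\kappa=\sum t_r\Omega_r$.

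### Step 4. Condition (P3)

We use (2) throughout. Note that $E\Omega_3$ is supported on $3$-cycles and has $(1\,2\,3)$-component
$$e_1e_2e_3+\sum_{l>3}e_l\,\omega_{123}\ne0.\tag{10}$$

**Family 0.** Here $\delta=0$, so there is no condition.

**Family II.** We have $\delta\kappa=bE(t_1\Omega_1+t_2\Omega_2)=bt_1E\Omega_1$. Since $E\Omega_1\ne0$ for $n\ge3$, the condition is $t_1=0$.

**Family III.** Here $n\ge4$ and $\delta\kappa=d(t_1\Theta\Omega_1+t_2E\Omega_3)$. Its $(1\,2)(3\,4)$-component is
$$dt_1\big((e_1+e_2)e_3e_4+(e_3+e_4)e_1e_2\big).$$
Together with (10), this shows that the condition is $t_1=t_2=0$.

**Family I.** Since $\delta$ is proportional to $a$, we may take $a=1$. Clearly $\delta\Omega_0=0$.

We claim that $\delta\Omega_3=0$. This identity is defined over $\mathbb F_2$, so it can be checked over $\mathbb F_4$. By Step 3, $H(I,0)$ is PBW. Choose $\tau\in\mathbb F_4$ with $\tau^2+\tau=1$ and apply Lemma 2 with $\gamma=\tau\Theta$. By (7) and (9), $H(I,\Omega_3)$ is PBW, so (P3) gives the claim.

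Next,
$$\delta\Omega_1=\sum_{i<m<j}e_ie_me_j\otimes\big((i\,m\,j)+(i\,j\,m)\big),\qquad\delta\Omega_2=E\Omega_3.$$
Both are supported on even permutations, whereas $\delta\Omega_4$ is supported on odd permutations. By (10), the two displayed elements are linearly independent for $n\ge4$. They are equal and nonzero for $n=3$.

It remains to show that $\delta\Omega_4\ne0$ for $n\ge4$. The factorizations of $(1\,2\,3\,4)$ as a transposition times a double transposition are
$$(1\,3)\cdot(1\,2)(3\,4)\qquad\text{and}\qquad(2\,4)\cdot(1\,4)(2\,3).$$
The element $\theta_{13}$ does not occur in $I_{(12)(34)}$, while $\theta_{24}$ does occur in $I_{(14)(23)}$. So the $(1\,2\,3\,4)$-component of $\delta\Omega_4$ is
$$(e_2+e_4)(e_1+e_4)(e_2+e_3)\ne0.$$
The condition is therefore $t_1=t_2=t_4=0$ for $n\ge4$, and $t_1=t_2$ for $n=3$.

### Step 5. Equivalence

By Step 2 and Lemma 2, equivalent algebras in the table have the same $a,b,d$. An equivalence between them is then given by an invariant element $\gamma=\sigma E+\tau\Theta$. By (7) and (9), this changes $\kappa$ by
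$$\delta\gamma+\gamma^2=b\tau\,\Omega_2+\big(\tau^2+(a+d)\tau\big)\Omega_3,$$
which is the substitution in the theorem. In families I, II and III the class $[c]$ is nonzero, so Lemma 3 gives the remaining assertion. ∎

The proof also lists all PBW parameters in characteristic $2$. Fix a complement to $\langle E,\Theta\rangle$ in $C^1$. Each PBW pair arises uniquely from an entry of the table by applying Lemma 2 with $\gamma$ in this complement. For $n\ge4$ and $N=n(n+1)/2$, families 0, I, II and III therefore have $N+3$, $N+1$, $N+3$ and $N+2$ parameters respectively. For $p\ne2$ there is a single family with $N$ parameters.
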